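# Dyck^m algebras by erasing steps: a short proof of the López–Préville-Ratelle–Ronco theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** López, Préville-Ratelle and Ronco proved that the $m$-Dyck paths form a basis of the free $\mathrm{Dyck}^m$ algebra, so that the $\mathrm{Dyck}^m$ operad has Fuss–Catalan dimensions. We give a short, self-contained proof. The relations follow from two properties of $m$ markers attached to a path. Freeness follows from one leading-term argument, which also shows that the algebra stays free when consecutive products are merged. The same tools give the $m$-Tamari interval formula, the simplicial structure, and the theorem on chains in dendriform posets.

## 1. Statements and background

Fix a field $K$. A *$\mathrm{Dyck}^m$ algebra* is a vector space with bilinear products $*_0,\dots,*_m$ such that

$$
x*_i(y*_jz)=(x*_iy)*_jz\quad(i<j),\qquad
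\sum_{d\le i}x*_i(y*_dz)=\sum_{c\ge i}(x*_cy)*_iz. \tag{1}
$$

For $m=0$ these are the associative algebras, and for $m=1$ they are Loday's dendriform algebras.

### Paths and their products

Fix $m\ge1$ and a set $X$. A *path* is a nonempty word in $U$ and $D$ recording the history of a stack that starts and ends empty: $U$ pushes $m$ tokens, and $D$ pops the top token. Each $U$ carries a label from $X$. When $|X|=1$, these are the usual $m$-Dyck paths.

The *size* $|Z|$ of a path is its number of $U$'s. The $k$-th $U$, its tokens, and the $D$'s that pop them have *colour* $k$. A path is *prime* if the stack is empty only at its two ends. The *final descent* is the run of $D$'s after the last $U$.

Let $P=P^\circ D^L$ be a path with final descent $D^L$. Let $Q=Q_1\cdots Q_r$ be a path with prime factors $Q_k$. For nonnegative integers $\lambda=(\lambda_0,\dots,\lambda_r)$ with sum $L$, put

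$$Z_\lambda=P^\circ D^{\lambda_0}Q_1D^{\lambda_1}\cdots Q_rD^{\lambda_r}.$$

These paths are distinct. Following [2, Definition 4.3.6], let $P*_iQ$ be the sum of those $Z_\lambda$ for which the greatest multiplicity of a colour among the last $\lambda_r$ steps of $P$ is $i$. This multiplicity is $0$ when $\lambda_r=0$.

Let $s_i=s_i(P)$ be the length of the shortest suffix of $P$ containing $i$ down steps of one colour. The last $U$ is followed by $m$ down steps of its own colour, so $0=s_0<s_1<\dots<s_m\le L$. Setting $s_{m+1}=L+1$, we have

$$P*_iQ=\sum_{s_i\le\lambda_r<s_{i+1}}Z_\lambda .$$

We name two terms of this sum:

- $P/_iQ$ has $\lambda=(L-s_i,0,\dots,0,s_i)$. It is obtained by inserting $Q$ before the last $s_i$ steps of $P$.
- $P\backslash_iQ$ has $\lambda=(0,\dots,0,L-e,e)$, where $e=s_{i+1}-1$.

The *$m$-Tamari order* $\le_T$ is generated by the upward moves $VDEW\to VEDW$, where $V,W$ are words and $E$ is a prime path.

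**Theorem A** [1, 2]. *Let $\mathcal A$ be the vector space with basis the paths.*

*(a) With the products $*_0,\dots,*_m$, it is the free $\mathrm{Dyck}^m$ algebra on the paths of size one, that is, on $X$. In particular, the nonsymmetric operad $\mathrm{Dyck}^m$ has dimension $\frac1{mn+1}\binom{(m+1)n}{n}$ in arity $n$.*

*(b) Partition $\{0,\dots,m\}$ into $\ell+1$ intervals, and let $J$ be the set of their minima. For $j\in J$, let $\circ_j$ be the sum of the $*_i$ over the interval starting at $j$. With these products, $\mathcal A$ is a free $\mathrm{Dyck}^\ell$ algebra.*

*(c) $P*_iQ$ is the sum of the paths $Z$ with $P/_iQ\le_T Z\le_T P\backslash_iQ$.*

### Previous proofs

For $m=1$, these results are due to Loday [3] and Loday–Ronco [4, 5]. For general $m$, the only proofs I know are those of López, Préville-Ratelle and Ronco [1, 2]. The later papers [6, 7] construct further examples of $\mathrm{Dyck}^m$ algebras. The proof in [2] has three main parts.

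1. The relations are checked using three bijections between sets of pairs of weak compositions, followed by a case analysis (4.3.8–4.3.9).
2. Freeness uses a separate model on coloured trees, its enumeration by generating series, and a generation statement for paths (§§1.2–1.3 and 4.3.10–4.3.11).
3. Part (b) uses a further family of tree bases, two more bijections, and an identity of power series (§2.2).

### What is new

The theorems are those of [1, 2]; the proofs are new. We describe $*_i$ by erasing steps and counting markers, which reduces the relations to two short counts. We then prove (a) and (b) together by showing that

$$G_J=\{\text{paths not of the form }P/_jQ\text{ with }j\in J\}$$

is a free generating set. This needs no second model, auxiliary bijections, generating series or confluence check.

Sections 2–4 prove (a) and (b), and Section 5 proves (c). Section 6 derives the remaining theorem of [2], on dendriform posets, from the same first lemma. The only outside result used is the classical count of $m$-Dyck paths by the Fuss–Catalan numbers [10, §7.5], and it is needed only to state the dimension in (a).

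Several ingredients have precedents. The colouring and the normal monomials below come from [1, 2]. The markers generalize the classical splitting of a shuffle according to its last letter. Novelli [8] splits shuffles of $m$-permutations by another statistic and obtains a different operad; he also avoids confluence by comparing a spanning set with a concrete model. Leading terms are a standard tool for freeness; see [9].

## 2. The relations in terms of min and max

Assign *weights* to monomials in three variables:

$$
(x*_cy)*_bz\ \longmapsto\ (\min(b,c),\,b),\qquad
x*_a(y*_dz)\ \longmapsto\ (a,\,\max(a,d)).
$$

Relations (1) say exactly that, in each weight, the left-bracketed monomials and the right-bracketed monomials have the same sum. The first relation has weight $(i,j)$ and the second has weight $(i,i)$.

**The simplicial structure.** Let $f:\{0,\dots,m\}\to\{0,\dots,\ell\}$ be weakly increasing. In a $\mathrm{Dyck}^m$ algebra, put $*'_j=\sum_{f(i)=j}*_i$. Since $f$ commutes with min and max, the relation of weight $(p,q)$ for the new products is the sum of the old relations whose weights $f$ sends to $(p,q)$. So the new products form a $\mathrm{Dyck}^\ell$ algebra. The resulting morphisms $\mathrm{Dyck}^\ell\to\mathrm{Dyck}^m$ respect identities and composition, and so define a simplicial operad.

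When a product is a sum of distinct basis elements, we write $w\in x*_iy$ to mean that $w$ is one of its terms.

**Lemma 1.** *Let $S=\bigsqcup_{n\ge1}S_n$ be a graded set. Suppose that, for $x,y\in S$, each $x*_iy$ is a sum of distinct elements of $S_{|x|+|y|}$, and that*

> **(F)** *if $w\in x*_iy$, then $w$ and $|x|$ determine $x$, $y$ and $i$.*

*Then $K[S]$ is a $\mathrm{Dyck}^m$ algebra if and only if the following holds for all $w,x,y,z\in S$:*

> **(M)** *There exist $u,b,c$ with $u\in x*_cy$ and $w\in u*_bz$ if and only if there exist $v,a,d$ with $v\in y*_dz$ and $w\in x*_av$. When they exist, $a=\min(b,c)$ and $b=\max(a,d)$.*

*Proof.* By (F), $w$ occurs in at most one left-bracketed monomial in $x,y,z$ and in at most one right-bracketed monomial, each time with coefficient $1$. So its coefficients agree in all the relations exactly when it occurs on neither side, or on both sides in the same weight. This is (M). ∎

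## 3. Paths satisfy the relations

For a nonempty interval $I$ of colours of a path $Z$, let $Z_I$ be obtained by erasing all steps whose colour is not in $I$. Ignoring some tokens of a stack leaves a stack. Hence $Z_I$ is a path in which every surviving $D$ pops the same token as before. We keep on $Z_I$ the colour numbers of $Z$, so that $(Z_I)_{I'}=Z_{I'}$ for $I'\subseteq I$. Equality of paths always means equality of labelled words.

Read the down steps of $Z$ from right to left. For $1\le k\le m$, the *$k$-th marker* $p_k(Z)$ is the first colour to be seen $k$ times. Markers have two properties:

$$p_k(Z)\in I\ \Longrightarrow\ p_k(Z_I)=p_k(Z), \tag{2}$$

$$p_1(Z)\le p_2(Z)\le\dots\le p_m(Z). \tag{3}$$

Property (2) is immediate from the definition. For (3), the markers are found in the order $p_1,\dots,p_m$, all within the final descent. Read backwards, the final descent lists the stack from bottom to top, so its colours weakly increase.

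Put $t_n(Z)=\#\{k:p_k(Z)\le n\}$. This number weakly increases with $n$.

**Lemma 2.** *Let $n=|P|$. The paths $Z$ with $Z_{\le n}=P$ and $Z_{>n}=Q$ are exactly the $Z_\lambda$. Such a path is a term of $P*_iQ$ if and only if $t_n(Z)=i$.*

*Proof.* Such a path begins with $P^\circ$ and continues with a shuffle of $D^L$ and $Q$. A token of $P$ can be popped exactly when no token of $Q$ is on the stack, that is, before, between or after the prime factors of $Q$. This proves the first assertion.

Reading $Z_\lambda$ backwards, we meet the last $\lambda_r$ steps of $P$, and then the final descent of $Q_r$, which contains some colour $m$ times. So $p_k(Z_\lambda)\le n$ exactly when some colour occurs at least $k$ times among those $\lambda_r$ steps. This proves the second assertion. ∎

Lemma 2 gives (F). To check (M), put $n=|x|$ and $n'=|x|+|y|$. Both existence statements in (M) say that $w$ restricts to $x,y,z$ on three consecutive blocks of colours. In that case $u=w_{\le n'}$, $v=w_{>n}$, and

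$$a=t_n(w)\le b=t_{n'}(w),\qquad c=t_n(u),\qquad d=t_{n'}(v).$$

By (2) and (3), $u$ and $w$ have the same first $b$ markers. Count those that are at most $n$. In $w$ we get $a$, and in $u$ we get $\min(b,c)$, by (3). Thus $a=\min(b,c)$.

Likewise, $v$ and $w$ have the same last $m-a$ markers. Counting those that exceed $n'$ gives $m-b=\min(m-a,m-d)$. Thus $b=\max(a,d)$.

By Lemma 1, $\mathcal A$ is a $\mathrm{Dyck}^m$ algebra. By Section 2, the products $\circ_j$ make it a $\mathrm{Dyck}^\ell$ algebra.

## 4. Freeness

Let $\mathcal F$ be the free $\mathrm{Dyck}^\ell$ algebra on $G_J$, with its products written $\circ_j$ for $j\in J$. We show that the natural morphism $\phi:\mathcal F\to\mathcal A$ is bijective.

### Normal monomials span $\mathcal F$

Call a monomial *normal* if it has no submonomial $(M_1\circ_iM_2)\circ_jM_3$ with $i\le j$. Relations (1) rewrite such a submonomial using terms of two kinds.

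- Terms bracketed as $M_1(M_2M_3)$. These decrease the sum, over all products in the monomial, of the number of generators in the left factor.
- Terms $(M_1\circ_cM_2)\circ_jM_3$ with $c>i$. These keep the bracketing and increase the sum of the indices, which is bounded.

So the rewriting terminates, and the normal monomials span $\mathcal F$.

### Leading paths

Order the finitely many paths with a given sequence of labels lexicographically, with $D<U$. Note that products concatenate label sequences. An element of $\mathcal A$ has *leading path* $Z$ if it equals $Z$ plus a linear combination of larger paths.

**Lemma 3.** *If $\alpha$ and $\beta$ have leading paths $P$ and $Q$, then $\alpha\circ_j\beta$ has leading path $P/_jQ$.*

*Proof.* Every term $Z_\lambda$ of $P\circ_jQ$ has $\lambda_r\ge s_j$. Hence $\lambda_0\le L-s_j$, with equality only for $P/_jQ$, which is therefore the least term.

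It remains to see that $P/_jQ$ is strictly increasing in each argument. This is clear for $Q$. If $P<P'$, then at their first difference $P$ has $D$ and $P'$ has $U$. As their sizes agree, $P$ has a later $U$. So this position lies in both $P^\circ$ and $P'^\circ$, which are prefixes of $P/_jQ$ and $P'/_jQ$ respectively. ∎

### Surjectivity

A path outside $G_J$ has the form $P/_jQ$ with $j\in J$, so it equals $P\circ_jQ$ minus a sum of larger paths. By induction on size, and then downward induction in the lexicographic order, every path lies in the image of $\phi$.

### Injectivity

By Lemma 3, the image of a monomial $M$ has a leading path $[M]$, obtained by replacing each $\circ_j$ with $/_j$. Elements with distinct leading paths are linearly independent. So it suffices to recover a normal monomial $M$ from $[M]$.

Call $n$ a *cut* of $Z$ if $Z=P/_jQ$ with $|P|=n$ and $j\in J$. By Lemma 2, the cut determines this factorization:

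$$P=Z_{\le n},\qquad Q=Z_{>n},\qquad j=t_n(Z). \tag{4}$$

The paths with no cut are the elements of $G_J$.

**Lemma 4.** *If $M=M_1\circ_jM_2$ is normal, then the size of $[M_1]$ is the smallest cut of $[M]$.*

*Proof.* Use induction on $M$. Put $Z=[M]$, $P=[M_1]$ and $n=|P|$, so that $n$ is a cut of $Z$. Suppose that $g<n$ is another cut, say $Z=R/_iT$ with $|R|=g$. The place where $T$ is inserted depends only on $R$ and $i$. Erasing the colours greater than $n$ therefore gives $P=R/_iT'$ for some path $T'$. So $g$ is a cut of $P$, and $t_g(P)=i$.

Hence $M_1$ is not a generator. Let $\circ_h$ be its outermost product, and let $g'\le g$ be the smallest cut of $P$. By induction and (4),

$$h=t_{g'}(P)\le t_g(P)=i=t_g(Z)\le t_n(Z)=j.$$

This contradicts the normality of $M$. ∎

If $[M]$ has no cut, then $M$ is the generator $[M]$. Otherwise, the smallest cut of $[M]$ determines $j$, $[M_1]$ and $[M_2]$, and hence $M$ by induction. So $\phi$ is injective, and **(b) is proved**.

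### The generators in part (a)

Take $J=\{0,\dots,m\}$. Displaying the steps of colour $1$, write a path of size at least two as

$$Z=U\,W_m\,D\,W_{m-1}\,D\cdots W_1\,D\,W_0,$$

where each $W_k$ is a path or is empty. Let $i$ be least such that $W_i$ is nonempty, and let $P$ be $Z$ with $W_i$ deleted. Exactly $i$ steps follow $W_i$, and all are down steps of colour $1$. So $s_i(P)=i$ and $Z=P/_iW_i$. Thus $G_J$ consists of the paths of size one, and **(a) is proved**. ∎

**Remark.** Proposition 4.3.10 of [2] states that every path of size at least two is itself a product of two paths. This holds only up to larger terms. For $m=2$ and $Z=UDUDDUDDD$, Lemma 2 shows that the only products containing $Z$ are

$$UDD*_1UDDUDD=Z+UUDDDUDDD,$$

$$UDUDDD*_1UDD=Z+UDUDUDDDD.$$

The leading-path argument supplies the necessary correction.

## 5. Products are Tamari intervals

Transferring one unit from $\lambda_{k-1}$ to $\lambda_k$ is a Tamari move on $Z_\lambda$, with $E=Q_k$. If $s_i\le\lambda_r\le e=s_{i+1}-1$, such transfers lead from $(L-s_i,0,\dots,0,s_i)$ to $\lambda$, and from $\lambda$ to $(0,\dots,0,L-e,e)$. So every term of $P*_iQ$ lies in the stated interval.

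Conversely, a move $VDEW\to VEDW$ preserves the colour of every step, because $E$ pops exactly its own tokens. So each restriction $Z_I$ is either unchanged or has a $D$ moved to the right past a path, which increases it lexicographically. Also, a move never shortens the final descent.

Let $n=|P|$, and consider a sequence of moves from $P/_iQ$ to $P\backslash_iQ$. Along it, $Z_{\le n}$ and $Z_{>n}$ weakly increase and take the same values at both ends. They are therefore constant. By Lemma 2, every path in the sequence is some $Z_\lambda$.

The final descent of $Z_\lambda$ is longer than that of $Q$ by $\lambda_r$ steps. So $\lambda_r$ weakly increases from $s_i$ to $e$, and every path in the sequence is a term of $P*_iQ$. This **proves (c)**. ∎

## 6. Chains in dendriform posets

**Theorem B** [2, Theorem 3.3.6]. *Let $S=\bigsqcup_{n\ge1}S_n$ be a disjoint union of posets. Suppose that $K[S]$ is a dendriform algebra in which $x*_0y$ and $x*_1y$ are sums of distinct elements of $S_{|x|+|y|}$, for all $x,y\in S$. Suppose also that*

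> **(O)** *if $w\in x*_iy$, $w'\in x'*_{i'}y'$, $|x|=|x'|$ and $w\le w'$, then $x\le x'$, $y\le y'$ and $i\le i'$.*

*For chains $\mathbf x=(x_1\le\dots\le x_m)$ and $\mathbf y=(y_1\le\dots\le y_m)$, let $\mathbf x*_i\mathbf y$ be the sum of the chains $\mathbf w$ such that $w_k\in x_k*_0y_k$ for $k\le m-i$ and $w_k\in x_k*_1y_k$ for $k>m-i$. These products make the span of the chains a $\mathrm{Dyck}^m$ algebra.*

The dendriform posets of [2, Definition 3.1.1] satisfy these hypotheses. Their products are sums over intervals, their axioms (2) and (3) express the dendriform relations term by term, and their axioms (4) and (5) are (O). Axiom (5) is printed there with $(x,y)=(x',y')$, in which form it already follows from axiom (2). We take it with two pairs, as [2] does both in its examples and in its proof of this theorem.

*Proof.* Taking $w=w'$ in (O) gives (F) for $S$. By Lemma 1, $S$ satisfies (M).

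Suppose that $\mathbf w,\mathbf x,\mathbf y$ are chains with $w_k\in x_k*_{i_k}y_k$ for every $k$. By (O), $i_1\le\dots\le i_m$. So $\mathbf w\in\mathbf x*_i\mathbf y$ precisely for $i=\sum_k i_k$. Chains inherit (F) coordinatewise.

To check (M) for chains, suppose that the intermediate chain $\mathbf u$ exists. Applying (M) in each coordinate gives elements $v_k$. They form a chain by (O), because $\mathbf w$ is a chain. The converse is symmetric.

In each coordinate we have $a_k=\min(b_k,c_k)$ and $b_k=\max(a_k,d_k)$. All four sequences are weakly increasing sequences of zeros and ones, so any two of them are comparable term by term. Summing over $k$ therefore gives $a=\min(b,c)$ and $b=\max(a,d)$. Lemma 1 completes the proof. ∎

## References

1. D. López N., L.-F. Préville-Ratelle, M. Ronco, *Algebraic structures defined on $m$-Dyck paths*, arXiv:1508.01252.
2. D. López N., L.-F. Préville-Ratelle, M. Ronco, *A simplicial complex splitting associativity*, arXiv:1906.02834. Statement numbers refer to the arXiv version.
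3. J.-L. Loday, *Dialgebras*, in *Dialgebras and Related Operads*, Lecture Notes in Math. 1763, Springer, 2001, 7–66.
4. J.-L. Loday, M. Ronco, *Hopf algebra of the planar binary trees*, Adv. Math. 139 (1998), 293–309.
5. J.-L. Loday, M. Ronco, *Order structure on the algebra of permutations and of planar binary trees*, J. Algebraic Combin. 15 (2002), 253–270.
6. W. A. Martinez, E. G. Reyes, M. Ronco, *Generalizing dendriform algebras: Dyck$^m$-algebras, Rota$^m$-algebras, and Rota–Baxter operators*, Int. J. Geom. Methods Mod. Phys. 18 (2021), 2150176.
7. T. Brzeziński, *Homothetic Rota–Baxter systems and Dyck$^m$-algebras*, arXiv:2112.00332.
8. J.-C. Novelli, *$m$-dendriform algebras*, arXiv:1406.1616.
9. V. Dotsenko, *Freeness theorems for operads via Gröbner bases*, arXiv:0907.4958.
10. R. L. Graham, D. E. Knuth, O. Patashnik, *Concrete Mathematics*, 2nd ed., Addison-Wesley, 1994.
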